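\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Fld}{\mathbb{F}}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\bd}{\partial}
\newcommand{\seg}{\overline}

\title{Space Lower Bounds for Two-Point Shortest Path Queries\\ in a Polygonal Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask how much storage is needed for exact two-point Euclidean shortest path
queries in a polygonal domain with $n$ corners. Our main result is an
unconditional lower bound on the real RAM: query time $T$, where
$\log n\le T\le n^{1/3}$, requires $\Omega(n^2/T^3)$ space, even if both query
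points lie on the boundary. The bound allows unlimited preprocessing and the
floor function, and holds for domains with $O(\log n)$-bit integer coordinates.
It remains valid when a query asks only for the first corner at which the path
turns. The proof compares the algebraic relations that a fast query forces on the
stored numbers with the conjugates of many geodesic distances. For arbitrary
query points, we also prove that every tree of subdivisions with cells of
constant complexity has size $\Omega(n^4/T^2)$ if a query reaches at most $T$
leaves.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Poly$ be a polygonal domain with $n$ corners and $h$ holes. The geodesic
distance $d(s,t)$ is the least length of a path that joins $s$ and $t$ inside
$\Poly$. The \emph{two-point shortest path query} problem asks for a data
structure that finds $d(s,t)$, or a path attaining it, when both $s$ and $t$ are
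given at query time.

Without holes, linear space suffices for $O(\log n)$ query time~\cite{gh}. With
holes, the published structures are far larger. Chiang and Mitchell~\cite{cm}
used $O(n^{11})$ space for logarithmic query time, and de Berg, Miltzow and
Staals~\cite{bms} reduced this to $O(n^{10+\epsilon})$. Bae and
Okamoto~\cite{bo} restricted both query points to the boundary $\bd\Poly$ and
obtained roughly $n^5$ space, which was later lowered to
$O(n^{4+\epsilon})$~\cite{bms,wang}. Bae and Okamoto closed their paper by
pointing out that no reason was known why holes should cost so much storage. As
far as we know, even linear space with logarithmic query time has not been ruled
out. De Berg et al.~\cite{bms} gave a quadratic lower bound under a conjecture on
an integer version of Hopcroft's problem, and asked for a super-quadratic one.

In this paper, we prove two lower bounds that rest on no conjecture. The main
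one, in Section~\ref{sec:boundary}, applies to \emph{every} data structure on the
real RAM, the model of the upper bounds above. For $\log n\le T\le n^{1/3}$,
answering boundary queries in time $T$ requires $\Omega(n^2/T^3)$ space. Thus,
logarithmic query time needs $\Omega(n^2/\log^3n)$ space, and linear space forces
query time $\Omega(n^{1/3})$. For distances, the bound already holds when both
query points are corners; in that case the plain table of all answers is optimal
up to a factor of $O(\log^3 n)$ among structures with logarithmic query time. The
bound does not depend on the answer being a real number: it also holds for
boundary queries that return only the index of the first corner where the path
turns.

Our domain contains $\Omega(n^2/T^3)$ shortest paths whose lengths are sums of
$\Theta(T)$ unrelated square roots. A query has no time to extract all these
roots, so it must get help from stored numbers. We show in
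Section~\ref{sec:algebra} that, however those numbers are chosen, there must be a
constant fraction as many of them as there are paths. The argument concerns exact
real arithmetic, and gives no bound for the word RAM or the cell-probe model.

The second bound, in Section~\ref{sec:quartic}, is super-quadratic but holds in a
restricted model. We consider trees that locate the pair $(s,t)$ in successive
subdivisions, may branch into several searches, and return the best candidate
path found. If a query reaches at most $T$ leaves and the cells are described by
polynomials of total degree $\beta$, then the tree has size
$\Omega(n^4/(\beta^9T^2))$. This answers the question of de Berg et al.\ for a
class of structures that includes their multi-level cutting trees with
logarithmic query time. Table~\ref{table:summary} lists the bounds.

\begin{table}[t]
\centering
\caption{Space bounds for exact two-point shortest path queries. Here $V$ is the
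set of corners, $\epsilon>0$ is any constant, and the rows marked [new] are
proved in this paper.}\label{table:summary}
\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
Query domain & Space & Query time & Model & Ref.\\
\hline
$\Poly$ & $O(n^{11})$ & $O(\log n)$ & real RAM & \cite{cm}\\
$\Poly$ & $O(n^{10+\epsilon})$ & $O(\log n)$ & real RAM & \cite{bms}\\
$\Poly$ & $O(n^{9+\epsilon})$ & $O(\log^2 n)$ & real RAM & \cite{bms}\\
$\Poly$ & $O(n^{2})$ & $O(h\log n)$ & real RAM & \cite{gms}\\
$\bd\Poly$ & $O(n^{5}\log^* n)$ & $O(\log n)$ & real RAM & \cite{bo}\\
$\bd\Poly$ & $O(n^{4+\epsilon})$ & $O(\log n)$ & real RAM & \cite{bms,wang}\\
\hline
$\Poly$ & $\Omega(n^2)$ & $\log^{O(1)}n$ & conditional & \cite{bms}\\
$V$, $\bd\Poly$ or $\Poly$ & $\Omega(n^2/T^3)$ & $\log n\le T\le n^{1/3}$ & real RAM & [new]\\
$\Poly$ & $\Omega(n^4/(\beta^9T^2))$ & $T$ & search hierarchy & [new]\\
\hline
\end{tabular}
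\end{table}

\subsection{Related Work}

Two neighboring problems do admit small structures. Planar graphs have exact
distance oracles with $n^{1+o(1)}$ space and polylogarithmic query
time~\cite{planar}, and polygonal domains have $(1+\epsilon)$-approximate oracles
of near-linear size~\cite{thorup}. Our main result separates exact queries among
obstacles from both. Chiang and Mitchell~\cite{cm} showed that the decomposition
of $\Poly$ by the combinatorial type of the shortest path map can have size
$\Omega(n^4)$, but this bounds only structures that store that decomposition.

Polynomial lower bounds for static data structures are hard to prove in general;
see Dvir et al.~\cite{dgw}. We take our main tool from algebraic complexity.
Counting the dimension over $\Rat$ of a space spanned by products is the method
of Shoup and Smolensky~\cite{ss}, and Lokam~\cite{lokam} applied it to square
roots of distinct primes to obtain rigid matrices. We adapt it to adaptive
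programs that extract roots and have discrete outputs, and we find the required
numbers among geodesic distances.

The geometric ingredients also have precedents. Walls with narrow slits appear in
the reductions of Gajentaan and Overmars~\cite{go} and of
Fischer~\cite{fischer}, and the lines through two rows of gaps underlie the
$\Omega(n^4)$ visibility example of Suri and O'Rourke~\cite{so}. The paths in
Section~\ref{sec:boundary} follow the point--line grid of Elekes~\cite{elekes};
layered systems of this kind are standard in lower bounds for
shortcuts~\cite{hesse}. The area argument of Section~\ref{sec:quartic} is in the
spirit of Chazelle's bound for range searching~\cite{chazelle}, and its model is
a relative of Erickson's partition graphs~\cite{erickson}.

\section{Preliminaries}\label{sec:pre}

The domain $\Poly$ is a closed simple polygon from which $h$ open polygonal holes
are removed. A shortest path is polygonal, and each of its \emph{bends}, the
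points where it changes direction, is a corner of $\Poly$. A \emph{distance
query} $(s,t)$ asks for $d(s,t)$. A \emph{routing query} asks for the index of
the first bend of a shortest path from $s$ to $t$, or for $0$ if there is no
bend; ties between paths may be broken arbitrarily. Logarithms written $\log$
have base~$2$.

We use a generous version of the real RAM. Each memory cell holds a real number,
and each of the following instructions takes one step: copying, $+$, $-$,
$\times$, $\div$, the floor function, branching on a sign, and \emph{root
extraction}. The last one takes the coefficients of a monic polynomial without
multiple roots, of degree at most a fixed constant $c$, and returns its $j$-th
smallest real root, where $j$ is part of the instruction. Multiple roots can be
removed beforehand in $O(1)$ steps by Euclid's algorithm. Hence square roots and
the usual primitives on algebraic surfaces of constant degree take constant time.
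Indirect addressing is allowed; an address, and likewise the output of a routing
query, is obtained by a floor instruction. Constants hidden in asymptotic
notation may depend on $c$.

A data structure for $\Poly$ consists of a deterministic program and an initial
memory content, from which every query starts. Both may depend on $\Poly$ in any
way. We write $w=(w_1,\dots,w_S)$ for the \emph{irrational} numbers that occur in
the memory or as constants of the program. Our main bound is on $S$, so rational
numbers, and in particular all pointers and tables of integers, are free.

Our domains are rectangles with holes arranged in screens. A \emph{screen} is a
vertical chord of the rectangle together with finitely many disjoint closed
subsegments of positive length, called \emph{slits}. The lowest and highest slits
contain the ends of the chord. Between every two consecutive slits we place a
hole: the open rhombus whose vertical diagonal joins the two slits and whose
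horizontal diagonal has length $2\rho$. We take $\rho$ so small that the closed
vertical strips of width $2\rho$ around the screens avoid each other and the
vertical sides of the rectangle. Let $s$ lie to the left and $t$ to the right of
all strips. A \emph{threading} is a polygonal path from $s$ to $t$ with one
intermediate vertex in a slit of each screen, in left-to-right order.

\begin{lemma}\label{lem:thread}
Suppose that all edges of all threadings from $s$ to $t$ are less steep than the
sides of the holes. Then the shortest paths from $s$ to $t$ are exactly the
shortest threadings, and they touch the holes only at endpoints of slits.
\end{lemma}
\begin{proof}
A path from $s$ to $t$ meets every screen, and can do so only in a slit.
Straightening it between its first visits to the screens gives a threading, which
is shorter unless it is the path itself. Conversely, an edge of a threading
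enters only the strips of the screens on which it ends. By the slope condition,
it leaves a slit without touching any hole of that screen elsewhere.
\end{proof}

\section{Numbers Determined by a Fast Query}\label{sec:algebra}

Let $\Fld$ be a field of characteristic zero and $w\in\Fld^S$. We call
$\alpha\in\Fld$ \emph{$D$-algebraic over $w$} if there is a polynomial
$P\in\Rat[Z,W_1,\dots,W_S]$ of total degree at most $D$ such that $P(Z,w)$ is a
nonzero polynomial in $Z$ and $P(\alpha,w)=0$. In this section, we show that a
query of $T$ steps can only produce, or detect, numbers that are
$2^{O(T)}$-algebraic over the stored vector $w$. We then bound how many
independent numbers of this kind there can be.

\subsection{Computed values}

A \emph{derivation} from $w$ is a sequence in $\Fld$ in which every term is a
rational number, a coordinate of $w$, the sum, difference, product or quotient of
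two earlier terms, or a root of a monic polynomial of degree at most $c$ whose
other coefficients are earlier terms. A query with rational input that runs for
$T$ steps yields a derivation of its output of length $O(T)$. Indeed, branching
and addressing create no numbers, and the result of a floor instruction is
rational.

\begin{lemma}\label{lem:derive}
The last term of a derivation of length $T$ from $w$ is $2^{O(T)}$-algebraic
over $w$.
\end{lemma}
\begin{proof}
We first remove divisions by keeping a numerator and a nonzero denominator for
each term. For a root $z$ of $Z^e+\sum_{j<e}(p_j/q_j)Z^j$, we use the denominator
$\bar q=\prod_jq_j$. The numerator $\bar qz$ is then a root of
$Z^e+\sum_{j<e}p_j(\bar q/q_j)\bar q^{\,e-j-1}Z^j$, whose coefficients are products of
known terms. So the last term equals $p/q$, where $p$ and $q\ne0$ occur in a
division-free derivation $z_1,\dots,z_{T'}$ with $T'=O(T)$.

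For each root extraction, at position $\tau$ say, introduce a variable $Y_\tau$
of weight $2^\tau$. Give each $W_i$ weight $1$. By induction, every term $z_\tau$
is the value of a polynomial $F_\tau\in\Rat[W,Y]$ of weighted degree at most
$2^\tau$, where $W$ is evaluated at $w$ and $Y$ at the extracted roots. A root
extraction gives a relation
\[
 Y_\tau^{c_\tau}=-\sum_{j<c_\tau}F_{\tau_j}Y_\tau^j
 \qquad (c_\tau\le c,\ \tau_j<\tau),
\]
whose right side has smaller weighted degree than its left side. The quotient of
$\Rat[W,Y]$ by these relations arises from $\Rat[W]$ by successively adjoining
roots of monic polynomials. It is therefore a free $\Rat[W]$-module, with a basis
formed by the monomials $\prod_\tau Y_\tau^{j_\tau}$ with $j_\tau<c_\tau$. There
are at most $c^{T'}$ of them, each of weight at most $c\,2^{T'+1}$. Let $A_p$ and
$A_q$ be the matrices whose rows express, in this basis, the products of the
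basis elements with the polynomials for $p$ and for $q$. The two matrices
commute. Since applying a relation never raises the weighted degree, their
entries are polynomials in $W$ of degree at most $(2c+1)2^{T'}$.

Now set $W=w$. The values of the basis monomials form a vector, which is nonzero
because $1$ is in the basis. It is a common eigenvector of $A_p(w)$ and $A_q(w)$,
with eigenvalues $p$ and $q$. Triangularizing the two commuting matrices
simultaneously over the algebraic closure of $\Fld$ gives, for a new variable
$U$,
\[
 \det\bigl(U\cdot I+ZA_q(w)-A_p(w)\bigr)=\prod_i\,(U+Zq_i'-p_i'),
 \qquad (p_1',q_1')=(p,q).
\]
Suppose that exactly $\nu$ of the pairs $(p_i',q_i')$ are $(0,0)$. The
coefficient of $U^\nu$ is the product of $Zq_i'-p_i'$ over the other pairs. It is
nonzero and vanishes at $Z=p/q$. Hence the coefficient of $U^\nu$ in
$\det(U\cdot I+ZA_q-A_p)$ is a polynomial as required, of total degree
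$2^{O(T)}$. (The extra variable $U$ is used as in Canny's generalised
characteristic polynomial~\cite{canny}.)
\end{proof}

\subsection{Points where the answer changes}

The output of a routing query is an integer, so Lemma~\ref{lem:derive} says
nothing about it. We look instead at the place where the output changes.

\begin{lemma}\label{lem:switch}
Let the coordinates of $s(\theta)$ and $t(\theta)$ be affine functions of
$\theta$ with rational coefficients. Suppose that a data structure answers the
routing queries $(s(\theta),t(\theta))$, $0<\theta<1$, in at most $T$ steps. If
its output is not constant on any neighborhood of $\theta^*\in(0,1)$, then
$\theta^*$ is $2^{O(T)}$-algebraic over $w$.
\end{lemma}
\begin{proof}
We follow the run for $\theta^*$ and maintain this invariant: for all $\theta$
near $\theta^*$, the same instructions have been applied to the same cells, and
every number computed is an analytic function of $\theta$. Arithmetic preserves
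the invariant, since divisors are nonzero at $\theta^*$. So does root extraction:
the polynomial is monic with distinct roots at $\theta^*$, so nearby its real
roots are constant in number and analytic. Call a sign test or a floor
instruction \emph{critical} if its argument is an integer at $\theta^*$ but is
not constant near $\theta^*$. Any other such instruction has a locally constant
outcome and preserves the invariant. Since the output is not locally constant,
the run reaches a critical instruction.

Let $g(\theta)$ be the argument of the first critical instruction minus its value
at $\theta^*$. Let $\Fld$ be the field of germs of meromorphic functions at
$\theta^*$. Then $g$ is a nonzero element of $\Fld$ with $g(\theta^*)=0$, and it
has a derivation of length $O(T)$ from $(\theta,w)\in\Fld^{S+1}$.
Lemma~\ref{lem:derive} gives an identity $\sum_jP_j(\theta,w)\,g^j=0$, where the
$P_j$ are rational polynomials of degree $2^{O(T)}$ and some $P_j(\theta,w)$ is a
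nonzero polynomial in $\theta$. Take the least such $j$, divide the identity by
$g^j$, and evaluate at $\theta^*$. We get $P_j(\theta^*,w)=0$.
\end{proof}

\subsection{Counting dimensions}

We call real numbers $\alpha_1,\dots,\alpha_M$ \emph{$B$-independent} if the
$B^M$ products $\prod_i\alpha_i^{e_i}$ with $0\le e_i<B$ are linearly independent
over $\Rat$. The next lemma is our form of the Shoup--Smolensky
argument~\cite{ss}.

\begin{lemma}\label{lem:count}
Let $D\ge\max\{M,2\}$ be an integer. If $\alpha_1,\dots,\alpha_M$ are
$D^2$-independent and each is $D$-algebraic over $w\in\Real^S$, then $S\ge M/5$.
\end{lemma}
\begin{proof}
Let $P_i$ be a polynomial witnessing that $\alpha_i$ is $D$-algebraic. Let $d_i$
be the degree of $P_i(Z,w)$, so $1\le d_i\le D$, and let $a_i\ne0$ be its leading
coefficient. All its coefficients are rational polynomials in $w$ of degree at
most $D$. Using $P_i(\alpha_i,w)=0$ to rewrite $a_i\alpha_i^{d_i}$, we see by
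induction on $e$ that $(a_i\alpha_i)^e$ is a combination of
$1,\alpha_i,\dots,\alpha_i^{d_i-1}$ whose coefficients are rational polynomials
in $w$ of degree at most $eD$. For $e<D^2$, the number $a_i^{D^2}\alpha_i^e$ is
thus such a combination with coefficients of degree at most $D^3$.

Multiply the $D^{2M}$ independent products by the nonzero number
$\prod_ia_i^{D^2}$. They remain independent. They now lie in the rational span of
the numbers $\prod_lw_l^{f_l}\prod_i\alpha_i^{j_i}$ with $0\le f_l\le MD^3$ and
$0\le j_i<D$. Therefore $D^{2M}\le(MD^3+1)^SD^M\le D^{5S+M}$.
\end{proof}

\section{Lower Bound for Boundary-Restricted Queries}\label{sec:boundary}

In this section, we construct a domain with many independent geodesic distances.
We assume that $n$ is sufficiently large and that $k$ is an integer with
$4\le k=O(n^{1/3})$.

\subsection{The domain and its shortest paths}

Set
\[
 m=\Bigl\lfloor\frac{n-4}{4k}\Bigr\rfloor,\quad H=n^9,\quad E=4Hk^2,\quad
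 G=100\,m(k+1)E,\quad X=10\,mG .
\]
The outer rectangle is $[0,(k+1)X]\times[0,mG+E]$. For $1\le i\le k$, screen $i$
lies on the line $x=iX$. Its slit $(i,j)$, for $0\le j\le m$, is the interval of
heights $[y_{i,j}-1,\,y_{i,j}]$, where
\[
 y_{i,j}=jG+3Hi^2+r_{i,j},\qquad r_{i,j}\in\{1,\dots,H\},
\]
except that slits $(i,0)$ and $(i,m)$ are extended to the bottom and the top of
the rectangle. The integers $r_{i,j}$ will be chosen later. In any case, slit
$(i,j)$ lies within the heights $[jG,jG+E]$. For $0<j<m$, we denote its upper
endpoint by $v_{i,j}$.

We take $\rho=1$. The sides of the holes then have absolute slope greater than
$1$. For $s$ and $t$ on the vertical sides of the rectangle, the edges of a
threading have absolute slope less than $1$, so Lemma~\ref{lem:thread} applies.
The domain has $4km+4\le n$ corners. Their coordinates are multiples of $1/2$ and
are bounded by $n^{O(1)}$.

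For integers $a$ and $b$, the \emph{track} $(a,b)$ is the sequence of slits
$(i,a+bi)$, $1\le i\le k$. Its \emph{core} is the polygonal path through the
corners $v_{i,a+bi}$, $2\le i\le k-1$. The core has $k-3$ edges, and we denote
its length by $\gamma(a,b)$. Two consecutive slits determine a track, so distinct
cores have no common edge. We call $(a,b)$ \emph{admissible} if $a$ is odd,
$1\le a\le m/2-2$, and $0\le b\le m/(2k+2)$. There are
$\Omega(m^2/k)=\Omega(n^2/k^3)$ admissible pairs. For such a pair and for
$0\le\theta\le1$, consider the boundary points
\[
 s(\theta)=\bigl(0,\ (a+\theta)G\bigr),\qquad
 t(\theta)=\bigl((k+1)X,\ (a+\theta+b(k+1))G\bigr).
\]

\begin{lemma}\label{lem:track}
Every shortest path from $s(\theta)$ to $t(\theta)$ is a threading along track
$(a,b)$ or track $(a+1,b)$. Only the former occurs for $\theta=0$, and only the
latter for $\theta=1$. The path contains the core of its track and bends at every
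vertex of the core.
\end{lemma}
\begin{proof}
Let $\varphi(z)=\sqrt{X^2+z^2}$. This function is $1$-Lipschitz and strictly
convex, and $0.98/X\le\varphi''(z)\le1/X$ for $|z|\le mG=X/10$. Consider a
threading through slits $(i,j_i)$, $1\le i\le k$. Put $j_0=a+\theta$,
$j_{k+1}=a+\theta+b(k+1)$, and $e_i=j_i-j_{i-1}-b$ for $1\le i\le k+1$, so that
$\sum_ie_i=0$. Let $\Lambda=G^2/(2X)=G/(20m)$. The length of the threading
differs from $\sum_i\varphi((b+e_i)G)$ by at most $(k+1)E=0.2\Lambda$. Expand
$\varphi$ at $bG$ by Taylor's theorem. The linear terms cancel, and hence the
length minus $(k+1)\varphi(bG)$ lies between
\[
 \Bigl(0.98\sum_ie_i^2-0.2\Bigr)\Lambda
 \qquad\text{and}\qquad
 \Bigl(\sum_ie_i^2+0.2\Bigr)\Lambda .
\]
On track $(a',b)$ we have $\sum_ie_i^2=2(a'-a-\theta)^2$. This is at most $1/2$
for one of $a'=a$ and $a'=a+1$, and at least $2$ when $a'\notin\{a,a+1\}$. If the
threading follows no track of the form $(a',b)$, then some $e_i$ with
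$2\le i\le k$ is a nonzero integer, so $\sum_ie_i^2\ge1$. As
$0.5+0.2<0.98-0.2$, the first claim follows. For $\theta\in\{0,1\}$, the two
remaining sums are $0$ and $2$, which gives the second claim.

Let $z_i$ be the height of the path at screen $i$, and let $(a',b)$ be its track.
Then $z_i-(a'+bi)G-3Hi^2\in[0,H]$. For $2\le i\le k-1$, this yields
$z_{i-1}-2z_i+z_{i+1}\ge6H-2H>0$, so the path bends at screen $i$. Moreover, the
derivative of its length with respect to $z_i$ is
$\varphi'(z_i-z_{i-1})-\varphi'(z_{i+1}-z_i)<0$. As the path is shortest, $z_i$
must be the upper end of the slit.
\end{proof}

\subsection{Making the lengths independent}

A \emph{link} is a segment $e=\seg{v_{i,j}v_{i+1,j'}}$. There are at most $n^2$
links, and they include all edges of the cores above. The squared length of $e$
is the integer $N_e=X^2+\Delta_e^2$, where $\Delta_e=y_{i+1,j'}-y_{i,j}$. A prime
$p$ is \emph{private} to $e$ if $p\mid N_e$, $p^2\nmid N_e$, and $p\nmid N_f$ for
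every link $f\ne e$. An admissible pair is \emph{good} if at least $(k-3)/10$
edges of its core have a private prime.

\begin{lemma}\label{lem:private}
The integers $r_{i,j}$ can be chosen so that at least one tenth of the admissible
pairs are good.
\end{lemma}
\begin{proof}
Choose the $r_{i,j}$ independently and uniformly. Let $\Pi$ be the set of primes
$p\equiv1\pmod4$ with $n^3<p\le n^4$. Mertens' theorem for arithmetic
progressions~\cite{mertens} states that the sum of $1/p$ over the primes
$p\equiv 1\pmod 4$ up to $x$ is $\frac12\ln\ln x+\mathrm{const}+o(1)$. Thus
$\sum_{p\in\Pi}2/p=\sigma+o(1)$, where $\sigma=\ln(4/3)$. No prime of $\Pi$
divides $X$, because all prime factors of $X$ are at most $n$. Hence, for distinct
$p,p'\in\Pi$, the congruence $\Delta^2\equiv-X^2$ has exactly two solutions
modulo $p$, two modulo $p^2$, and four modulo $pp'$.

Fix a link $e$. Given all random choices except that for one endpoint of $e$, the
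integer $\Delta_e$ is uniform on $n^9$ consecutive values. It therefore lies in
any given class modulo $q\le n^8$ with probability $(1\pm1/n)/q$. By the first
two terms of inclusion--exclusion, some $p\in\Pi$ divides $N_e$ with probability
at least $\sigma-\sigma^2/2-o(1)>0.24$. The probability that $p^2\mid N_e$ for
some $p\in\Pi$ is $O(\sum_{p>n^3}p^{-2})=O(n^{-3})$. Any other link $f$ has an
endpoint that is not an endpoint of $e$, so $p$ divides both $N_e$ and $N_f$ with
probability $O(p^{-2})$. The sum of these probabilities over all $f$ and all
$p\in\Pi$ is $O(1/n)$. Thus $e$ has a private prime with probability at least
$1/5$.

For some outcome, at least one fifth of all edges of the admissible cores have a
private prime. If fewer than one tenth of the pairs were good, this fraction
would be less than $1/10+1/10$.
\end{proof}

We fix such a choice, and let $(a_1,b_1),\dots,(a_M,b_M)$ be the good pairs. Then
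$M=\Omega(n^2/k^3)$ and $M\le n^2$. Put $\kappa=\lceil(k-3)/10\rceil$.

\begin{lemma}\label{lem:indep}
The $M$ numbers $\gamma(a_l,b_l)$ are $2^\kappa$-independent, and so are the $M$
numbers $\gamma(a_l,b_l)-\gamma(a_l+1,b_l)$.
\end{lemma}
\begin{proof}
Let $\alpha=(\alpha_1,\dots,\alpha_M)$ be either list. Since every $a_l$ is odd,
all tracks involved are distinct. So the $\alpha_l$ are signed sums of numbers
$\sqrt{N_e}$, and no link is used twice. Let $I_l$ be a set of $\kappa$ edges of
the core of $(a_l,b_l)$ that have private primes.

Adjoining to $\Rat$ the square roots of $q$ distinct primes gives a field of
degree $2^q$~\cite{besicovitch}, so each change of signs of these roots extends
to an automorphism. We apply this to the primes that divide some $N_e$. If $p$ is
private to $e$, then changing the sign of $\sqrt p$ alone negates $\sqrt{N_e}$
and fixes $\sqrt{N_f}$ for all $f\ne e$. Composing these automorphisms, we can
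send $\alpha$ to any point of $A_1\times\dots\times A_M$, where
\[
 A_l=\Bigl\{\alpha_l-2\sum_{e\in J}\sqrt{N_e}\ :\ J\subseteq I_l\Bigr\}.
\]
We have $|A_l|=2^\kappa$. Indeed, suppose that two subsets give the same value
and that $e$ lies in just one of them. Applying to this equation the automorphism
that negates only $\sqrt{N_e}$, and subtracting, gives $\sqrt{N_e}=0$.

Consequently, a rational polynomial that vanishes at $\alpha$ vanishes on a grid
with $2^\kappa$ values in each coordinate. If its degree in each variable is less
than $2^\kappa$, it is the zero polynomial.
\end{proof}

\subsection{Tradeoff between space and query time}

We now have all the parts of our main theorem.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, and let $T$ be an integer with
$\log n\le T\le n^{1/3}$. There is a polygonal domain $\Poly$ with at most $n$
corners, all with $O(\log n)$-bit integer coordinates, with the following
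property. Every real RAM data structure that answers in at most $T$ steps either
\begin{enumerate}[(a)]
\item all distance queries between corners of $\Poly$, or
\item all routing queries between points of $\bd\Poly$
\end{enumerate}
stores $\Omega(n^2/T^3)$ irrational numbers.
\end{theorem}
\begin{proof}
We use the domain above. Scaling it by two makes its coordinates integral and
changes the query time by $O(1)$, so we ignore this. We claim that there is an
integer $C\ge2$, depending only on $c$, such that all numbers in one of the two
lists of Lemma~\ref{lem:indep} are $2^{CT}$-algebraic over $w$. Granting this,
take $k=20CT+3$ and $D=2^{CT}$. Then $2^\kappa=D^2$ and $D\ge n^2\ge M$.
Lemmas~\ref{lem:count} and~\ref{lem:indep} give $S\ge M/5=\Omega(n^2/T^3)$.

To prove the claim, let $(a,b)$ be a good pair. In case (a), its core is part of
a shortest path by Lemma~\ref{lem:track}. So $\gamma(a,b)$ is the answer to the
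distance query between the two ends of the core, and Lemma~\ref{lem:derive}
applies.

In case (b), we show that $\alpha=\gamma(a,b)-\gamma(a+1,b)$ is
$2^{O(T)}$-algebraic over $w$. By Lemma~\ref{lem:track}, the answer to the query
$(s(\theta),t(\theta))$ is an endpoint of a slit of exactly one of the tracks
$(a,b)$ and $(a+1,b)$, and that track carries a shortest path. Let $\theta^*$ be
the supremum of all $\theta\in[0,1]$ for which the answer belongs to track
$(a,b)$. The least length of a threading along a fixed track is continuous in
$\theta$. Hence $0<\theta^*<1$, every neighborhood of $\theta^*$ contains answers
of both kinds, and both tracks carry a shortest path at $\theta^*$. By
Lemma~\ref{lem:switch}, there is a rational polynomial $P(\Theta,W)$ of degree
$D_0=2^{O(T)}$ such that $P(\Theta,w)$ is nonzero and vanishes at $\theta^*$.
After deleting leading terms, we may assume that its leading coefficient in
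$\Theta$ does not vanish at $w$.

Each of the two shortest paths at $\theta^*$ consists of its core and at most
four further segments, whose ends are corners or query points. Since the two
lengths agree, $\alpha=\sum_{l=1}^8\pm\sqrt{q_l(\theta^*)}$ for some signs and
some rational polynomials $q_l$ of degree at most $2$. The product
\[
 Q(Z,\Theta)=\prod_{\varepsilon\in\{-1,1\}^8}
 \Bigl(Z-\sum_{l=1}^8\varepsilon_l\sqrt{q_l(\Theta)}\Bigr)
\]
is a rational polynomial of total degree $256$, is monic in $Z$, and vanishes at
$(\alpha,\theta^*)$. The resultant of $P$ and $Q$ with respect to $\Theta$ is a
rational polynomial in $Z$ and $W$ of degree at most $512D_0$. At $W=w$, it is a
nonzero constant times $\prod_jQ(Z,\theta_j)$, where $\theta_j$ runs over the
complex roots of $P(\Theta,w)$. This is a nonzero polynomial in $Z$ that vanishes
at $\alpha$, and the claim follows.
\end{proof}

Note that the queries used in case (a) have $O(\log n)$-bit coordinates. Those
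used in case (b) have arbitrary real coordinates, but lie on just two edges of
the outer rectangle.

\section{Lower Bound for Search Hierarchies}\label{sec:quartic}

In this section, the query points may lie anywhere in $\Poly$, and we restrict
the form of the data structure instead. We say that a pair $(u,v)$ of corners
\emph{realizes} a query $(s,t)$ if the segment $\seg{su}$, a shortest path from
$u$ to $v$, and the segment $\seg{vt}$ together form a shortest path.

A \emph{search hierarchy} is a finite rooted tree in which each node $\nu$ has a
region $R_\nu\subseteq\Poly\times\Poly$, the region of the root being
$\Poly\times\Poly$. An internal node is either a \emph{location node}, whose
region is partitioned by the regions of its children, or a \emph{fork}, which has
at least two children, all with the same region as itself. There is no bound on
the number of children. Each leaf stores at most one pair of corners. A query
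\emph{reaches} the leaves whose regions contain it. We require that, whenever $s$
and $t$ do not see each other, the query $(s,t)$ reaches a leaf whose pair
realizes it.

The \emph{size} of the hierarchy is its number of leaves, and its \emph{cost} is
the largest number of leaves reached by a query. Point location and the
visibility test are thus free. The hierarchy has \emph{degree} $\beta\ge1$ if
every region is cut out of $\Poly\times\Poly$ by a Boolean combination of
polynomial inequalities whose degrees sum to at most $\beta$. The
$O(n^{11})$-space structure of~\cite{cm} and the $O(n^{10+\epsilon})$-space
structure of~\cite{bms} have this form, with cost and degree at most
polylogarithmic. Splitting the corners into groups to trade space for
time~\cite{cm,bo} adds a fork at the root. A structure that shares subtrees, for
example by persistence, is measured here as if the subtrees were copied.

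\subsection{A lens made of obstacles}

Let $N$ be a positive integer and $\Dom=[\frac14,\frac34]\times[-N,N]$, with
coordinates $(\lambda,\mu)$. We regard the $\mu$-axis as vertical. For
$1\le i,j\le N$, let $\ell_{i,j}$ be the line $\mu=i-j\lambda$. Each of these
$N^2$ lines crosses $\Dom$ from its left side to its right side. For a number
$\delta>0$, we identify $(\lambda,\mu)\in\Dom$ with the query
\begin{equation}\label{eq:query}
 s=\Bigl(\frac{-1}{1-\lambda},\ \frac{\delta\mu}{1-\lambda}\Bigr),\qquad
 t=\Bigl(\frac1\lambda,\ \frac{-\delta\mu}{\lambda}\Bigr).
\end{equation}
We shall use two nearby screens as a converging lens that focuses $s$ onto $t$,
so that the routes through all their slits have almost the same length. One more
screen, in front of the lens, then favors the route that it deflects least.

\begin{lemma}\label{lem:lens}
There are a polygonal domain with $12N+16$ corners and a number $\delta>0$ such
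that the domain contains all the points~\eqref{eq:query} and the following holds.
Each pair of corners can be assigned to at most one line $\ell_{i,j}$ so that, if
$(\lambda,\mu)\in\Dom$ lies on $\ell_{i,j}$ and has vertical distance at least
$1/(32N)$ from all the other lines, then $s$ and $t$ do not see each other and
every pair realizing $(s,t)$ is assigned to $\ell_{i,j}$.
\end{lemma}
\begin{proof}
We begin with $\delta=1$ and with slits that are single points. The rectangle is
$[-5,5]\times[-20N,20N]$. Let $\zeta=1/(128N)$, and let $\omega>0$ be small. The
three screens lie at $x=-1$, $x=0$ and $x=\omega$. For $1\le j\le N$, their
$j$-th slits have heights
\[
 j+\zeta,\qquad j,\qquad j+\sqrt{\omega(2N^2-j^2)},
\]
respectively. Each screen also has two outer slits, at heights $\pm20N$. The
points~\eqref{eq:query} satisfy $4/3\le|x|\le4$ and $|y|\le4N$.

Define the \emph{energy} of a threading as $\En=\sum(\Delta y)^2/\Delta x$, summed
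over its four edges. As $\omega\to0$, the energy of the threading through the
slits numbered $i,j,j$ tends, uniformly on $\Dom$, to
\begin{multline*}
 \frac{\bigl(\mu-(1-\lambda)(i+\zeta)\bigr)^2}{\lambda(1-\lambda)}
 +(i+\zeta-j)^2+(2N^2-j^2)+\frac{(\mu+\lambda j)^2}{\lambda}\\
 =\frac{\mu^2}{\lambda(1-\lambda)}+2N^2+\frac{(i+\zeta-j\lambda-\mu)^2}{\lambda}.
\end{multline*}
Let $(\lambda,\mu)\in\ell_{i,j}$ be as in the statement. For this pair $(i,j)$,
the last term is $\zeta^2/\lambda$ and the total is less than $8N^2$. For any
other pair, the last term is at least $(4\zeta-\zeta)^2/\lambda=9\zeta^2/\lambda$.
A threading through an outer slit has energy at least $(16N)^2/8=32N^2$, by the
Cauchy--Schwarz inequality. For small $\omega$, a threading that uses differently
numbered slits of the last two screens has energy at least $1/(4\omega)$.

Along the threading $i,j,j$, the slope changes at the first screen by
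$(i+\zeta-j\lambda-\mu)/\lambda=\zeta/\lambda$ in absolute value. The slope
before the last screen is at least $N/\sqrt\omega$, while the slope after it is
$O(N)$. We can therefore fix $\omega$ so small that, for all points
$(\lambda,\mu)$ under consideration, this threading beats every other by at least
$2\zeta^2$ in energy, and its slope changes by at least $\zeta$ at both the first
and the last screen.

Next, widen the slits slightly. By uniform continuity, we can do this so that
every threading through the slits $i,j,j$ still bends at those two screens, and
beats every threading through other slits by at least $\zeta^2$. Then multiply
all heights by $\delta$. A threading whose energy was $\En$ now has length
\[
 \sum\sqrt{(\Delta x)^2+\delta^2(\Delta y)^2}
 =\frac1\lambda+\frac1{1-\lambda}+\frac{\delta^2}{2}\,\En+O(\delta^4),
\]
where the implied constant depends only on $N$ and $\omega$. For small $\delta$,
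all shortest threadings thus use the slits $i,j,j$. Finally, choose $\rho$ so
small that Lemma~\ref{lem:thread} applies to all the queries~\eqref{eq:query}.
There are $3(N+1)$ holes, and hence $12N+16$ corners.

Assign $(u,v)$ to $\ell_{i,j}$ if $u$ is an endpoint of the $i$-th slit of the
first screen and $v$ is an endpoint of the $j$-th slit of the last. Every
shortest path for our query bends in these two slits, and meets no corner before
the first or after the last. So every realizing pair is assigned to $\ell_{i,j}$.
\end{proof}

\subsection{Counting the leaves}

Fix a search hierarchy of size $S$, cost $T$ and degree $\beta$ for this domain.
We may assume that no location node is a child of another, since such a child can
be replaced by its own children. From now on, we restrict all regions to $\Dom$
through~\eqref{eq:query}. Clearing the positive denominator $\lambda(1-\lambda)$
at most doubles the degree of a polynomial. Hence, for every region and every
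segment in $\Dom$, there are at most $2\beta$ \emph{breakpoints} whose removal
splits the segment into pieces that each lie inside or outside the region. In
particular, a region meets each vertical line in at most $r=2\beta+1$ intervals.

Consider a slab $\Sigma=[\lambda_0,\lambda_0+L]\times[-N,N]\subseteq\Dom$. The
\emph{thickness} $|R|$ of a set $R$ is the area of $R\cap\Sigma$ divided by $L$.
A query in $R_\nu$ reaches at least one leaf in the subtree of $\nu$. Thus, for
any set of nodes none of which is an ancestor of another,
\begin{equation}\label{eq:area}
 \sum_\nu|R_\nu|\le2NT .
\end{equation}
We call a family of segments joining the two vertical sides of $\Sigma$
\emph{$\sigma$-separated} if any two of them are at distance at least $\sigma$ on
one of these sides. For $0<\eta<1$, two such segments are at vertical distance
less than $\eta\sigma$ for at most a $2\eta$ fraction of the abscissae. Indeed,
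their difference is affine. If its values in $(-\eta\sigma,\eta\sigma)$ fill an
interval of length $x>0$, then its whole range has length at least
$x+(1-\eta)\sigma$, and $x/(x+(1-\eta)\sigma)\le2\eta$ because $x\le2\eta\sigma$.

\begin{lemma}\label{lem:thick}
Let $R$ be a semialgebraic set that meets each vertical line in at most $q$
intervals, and consider a $\sigma$-separated family of segments.
\begin{enumerate}[(a)]
\item If $R$ contains $q+1$ of the segments, then $|R|\ge\sigma/(8q^2)$.
\item If $R$ contains $j$ pairwise disjoint ones, then $j\le2q+8|R|/\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The segments form at most $q^2$ pairs. Taking $\eta=1/(4q^2)$, we see that
for at least half of the abscissae they are pairwise at distance at least
$\eta\sigma$. On each vertical line, two of them lie in the same interval of $R$.

(b) There are $j-1$ gaps between consecutive segments. Each has height at least
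$\sigma/4$ for at least half of the abscissae. On each vertical line, all but at
most $q-1$ gaps lie in $R$. Averaging gives
$|R|\ge\frac\sigma4\bigl(\frac{j-1}2-(q-1)\bigr)$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $0<\sigma\le1$. If the segments of a $\sigma$-separated family lie in the
regions of distinct leaves, then there are at most $288\,r^4NT/\sigma$ of them.
\end{lemma}
\begin{proof}
Call a node \emph{heavy} if its region has thickness at least $\sigma/(8r^2)$,
and \emph{light} otherwise. The heavy nodes form a subtree containing the root.
Let $g$ be the number of heavy nodes without heavy children. By~\eqref{eq:area},
$g\le16r^2NT/\sigma$. Fewer than $g$ nodes have two or more heavy children. All
children of a heavy fork are heavy, so a node with exactly one heavy child is a
location node. That child is a fork or a leaf, and so does not itself have
exactly one heavy child. It follows that there are fewer than $4g$ heavy nodes.

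At most $g$ segments belong to heavy leaves. For any other segment, consider the
highest light node on the path to its leaf. The parent of this node is a heavy
location node, and its region contains at most $r$ segments by
Lemma~\ref{lem:thick}(a). For a heavy location node $\nu$, let $g_\nu$ be the
number of its heavy children, $j_\nu$ the number of its light children whose
regions contain a segment, and $U_\nu$ the union of the regions of its light
children. The set $U_\nu$ is $R_\nu$ minus $g_\nu$ regions, so it meets each
vertical line in at most $r(1+g_\nu)$ intervals. It contains $j_\nu$ pairwise
disjoint segments, because the children have disjoint regions.
Lemma~\ref{lem:thick}(b) gives $j_\nu\le2r(1+g_\nu)+8|U_\nu|/\sigma$.

Now $\sum_\nu(1+g_\nu)\le8g$, and $\sum_\nu|U_\nu|\le2NT$ by~\eqref{eq:area}. The
number of segments is therefore at most
\[
 g+r\sum_\nu j_\nu\ \le\ 17r^2g+16\,rNT/\sigma\ \le\ 288\,r^4NT/\sigma .\qedhere
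\]
\end{proof}

It remains to show that a small hierarchy would have too many such segments.

\begin{theorem}\label{thm:quartic}
For every sufficiently large $n$, there is a polygonal domain with at most $n$
corners for which every search hierarchy of cost $T$ and degree $\beta$ has size
$\Omega(n^4/(\beta^9T^2))$.
\end{theorem}
\begin{proof}
We use Lemma~\ref{lem:lens} with $N=\lfloor(n-16)/12\rfloor$. Write $\|x\|$ for
the distance from $x$ to the nearest integer. At abscissa $\lambda$, two of our
lines whose slopes differ by $q$ have vertical distance at least $\|q\lambda\|$
if $q\ge1$, and at least $1$ if $q=0$. For a positive integer $K$, call $\lambda$
\emph{$K$-regular} if $\|q\lambda\|\ge1/(32K)$ for all $1\le q\le K$. The numbers
in $[0,1]$ that are not $K$-regular have measure at most $1/16$.

If $\lambda_0\in[\frac14,\frac34]$ is $N$-regular, then by Lemma~\ref{lem:lens}
the point of each line at abscissa $\lambda_0$ reaches a leaf whose pair is
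assigned to that line. In particular, $S\ge N^2$. Let
$K=\lfloor N/(20000\,r^4T)\rfloor$. If $K=0$, the bound $S\ge N^2$ already proves
the theorem. If $K\ge1$, it suffices to show $S>N^2K^2/(2\beta)$. Assume the
contrary, and put $\sigma=1/(32K)$ and $L=1/(16K^2)$.

For each leaf whose pair is assigned to a line, mark the breakpoints of its
region on that line. There are at most $2\beta S\le N^2K^2$ marks. The numbers
$\lambda_0$ for which more than $N^2/2$ marks have abscissa in
$[\lambda_0,\lambda_0+L]$ thus have measure at most $2K^2L=1/8$. Since
$\frac1{16}+\frac1{16}+\frac18<\frac38$, some $\lambda_0\in[\frac14,\frac58]$ is
$N$-regular, is $K$-regular, and defines a slab $\Sigma\subseteq\Dom$ with at
most $N^2/2$ marks.

At least $N^2/2$ lines have no mark in $\Sigma$. The left endpoint of the part of
such a line within $\Sigma$ reaches a leaf assigned to the line. As there is no
mark, this entire part lies in the region of that leaf. Distinct lines give
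distinct leaves. These segments are $\sigma$-separated: if two slopes differ by
at most $K$, the distance at $\lambda_0$ is at least $\sigma$ by $K$-regularity,
and otherwise the difference of heights changes by more than $KL=2\sigma$ across
the slab. Lemma~\ref{lem:tree} now gives
$N^2/2\le9216\,r^4NTK<N^2/2$, a contradiction.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that holes make exact two-point queries polynomially more expensive
on the real RAM, already for points on the boundary. The two theorems point to
different causes. A domain with $n$ corners can have nearly $n^2$ unrelated path
lengths, and a fast structure has to remember them. Deciding which path is
shortest can moreover amount to searching among $\Omega(n^2)$ lines, even when
every path has at most three bends.

Neither theorem matches the published upper bounds for boundary or for arbitrary
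query points. We do not expect a count of irrational numbers to go beyond $n^2$,
since the cells used by the known structures are described by a constant number
of corners and of distances between corners. Several questions remain. (1) Can
the factor $T^3$ in Theorem~\ref{thm:main} be reduced? In particular, does
near-linear space force query time $n^{1-o(1)}$? (2) Does
Theorem~\ref{thm:quartic} extend to structures that share substructures? (3) How
much space do routing queries need on the word RAM, when the query points also
have $O(\log n)$-bit coordinates?

\end{document}
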